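\documentclass[reqno]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{que}{Question}
\numberwithin{equation}{section}

\def\J{\mathrel{\mathscr{J}}}
\def\D{\mathrel{\mathscr{D}}}
\def\R{\mathrel{\mathscr{R}}}
\def\L{\mathrel{\mathscr{L}}}
\def\H{\mathrel{\mathscr{H}}}
\def\cE{\mathcal{E}}
\def\cC{\mathcal{C}}
\def\fS{\mathfrak{S}}
\def\fu{\mathfrak{u}}
\def\fd{\mathfrak{d}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\GL{\mathrm{GL}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\ol#1{\overline{#1}}
\def\ig#1{\mathsf{IG}(#1)}
\def\Sch{Sch\"u\-tzen\-ber\-ger }

\begin{document}

\title[Free idempotent generated semigroups]{Free idempotent generated semigroups: \\ A dichotomy for the word problem and the range of Sch\"utzenberger groups}
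\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the free idempotent generated semigroup $\ig{\cE}$ over a finite biordered set has decidable word problem whenever the subgroups in its non-maximal $\D$-classes are virtually soluble of finite rank. No Howson-type hypothesis is needed, and the result cannot be extended to any other class of finitely presented groups that is closed under finite direct products and satisfies the Tits alternative. We also determine exactly which divisors of a maximal subgroup arise as \Sch groups, answering a question of Dolinka. In particular, the \Sch groups over finite biordered sets are precisely the recursively presented groups. Finally, Dolinka's theorem that \Sch groups divide maximal subgroups is shown to hold for infinite $\cE$ when $\ig{\cE}$ has no bicyclic subsemigroup, and to fail in general.
\end{abstract}

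\maketitle

\section{Introduction}\label{sec:intro}

Two idempotents $e,f$ of a semigroup $T$ form a \emph{basic pair} if one of $ef,fe$ lies in $\{e,f\}$. The set $E$ of idempotents of $T$, equipped with the products of basic pairs only, is the \emph{biordered set} $\cE=\cE_T$ of $T$ \cite{Na,Ea}. Reading these products as defining relations gives the \emph{free idempotent generated semigroup}
$$
\ig{\cE}=\langle\, \ol{E} \mid \ol{e}\,\ol{f}=\ol{ef}\ \text{ for all basic pairs } \{e,f\}\,\rangle .
$$
Its maximal subgroups are well understood. Brittenham, Margolis and Meakin \cite{BMM} found one that is not free, Gray and Ru\v skuc \cite{GR} showed that all groups occur, and Dolinka and Ru\v skuc \cite{DR} obtained every finitely presented group from a finite band.

The word problem depends on more than the individual subgroups. Using Mihailova's construction \cite{Mi}, Dolinka, Gray and Ru\v skuc \cite{DGR} produced a finite band for which it is undecidable although all maximal subgroups have decidable word problems. Yang, Dolinka and Gould \cite{YDG} translated the word problem into a system of constraints on pairs of maximal subgroups, and solved it when the subgroups in non-maximal $\D$-classes are finite. Dolinka \cite{Do1} showed that the constraints are cosets of finitely generated subgroups of direct products, the \emph{vertex groups}; he later computed these for full transformation monoids \cite{Do2}. Two main theorems about finite biordered sets are derived in \cite{Do1}. The first \cite[Theorem 3.10]{Do1} gives decidability under three assumptions: an effective relative Howson property of the vertex groups, a relative coset intersection algorithm, and decidable subgroup membership. The second \cite[Theorem 4.7]{Do1} expresses each \Sch group as a divisor $K/L$ of a maximal subgroup. Question 1 of that paper asks which divisors occur; it was known from \cite{DGR} that those with $K$ finitely generated and $L$ trivial do.

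The present paper sharpens both theorems. In Section \ref{sec:bands} we show that the vertex groups can be prescribed at will, already over finite bands. In Section \ref{sec:wp} this yields a necessary and sufficient condition on a class of groups for the word problem to be always decidable, and we then settle when the condition holds. Let $\cC$ be a class of finitely presented groups, closed under finite direct products, in which each group is virtually soluble or has a non-abelian free subgroup; for example, $\cC$ may consist of soluble or of linear groups. We prove (Corollary \ref{cor:dich}) that \emph{the word problem is decidable for all finite $\cE$ whose non-maximal $\D$-classes have their subgroups in $\cC$ if and only if every group in $\cC$ is virtually soluble of finite rank}. The positive half covers cases in which the Howson hypothesis of \cite{Do1} fails, and rests on an algorithm for the orbit problem of soluble matrix groups over $\Q$. The negative half applies even to metabelian groups.

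Section \ref{sec:sch} deals with \Sch groups. A pair $L\trianglelefteq K$ of subgroups of a finitely presented group occurs in Dolinka's description if and only if $K$ and $L$ are recursively enumerable (Theorem \ref{thm:pairs}), which settles all three parts of his question. The groups that arise are exactly the recursively presented ones, and a single finite band accounts for all of them (Theorem \ref{thm:univ}). We also replace the finiteness of $\cE$ in the divisor theorem by the absence of bicyclic subsemigroups (Theorem \ref{thm:stable}), and show that the theorem is false for arbitrary $\cE$ (Theorem \ref{thm:counter}). The cases that our dichotomy leaves open are recorded in Section \ref{sec:prob}.

\section{Preliminaries}\label{sec:prelim}

\subsection{$\ig{\cE}$: known facts}

For Green's relations and Rees matrix semigroups see \cite{Ho}. By \cite{Ea}, the idempotents of $\ig{\cE}$ are exactly its generators and their biordered set is $\cE$, so we omit the bars from now on. The following facts hold for any $\cE$.

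\begin{itemize}
\item[(F1)] A word over $E$ represents a regular element if and only if it has the form $uev$ with $e\in E$ and $ue\L e\R ev$. Such an occurrence of $e$ is called a \emph{seed}. For finite $\cE$, regularity of a word is decidable \cite[Theorems 3.6, 3.7]{DGR}.
\item[(F2)] Let $\cE=\cE_T$ with $T$ idempotent generated. Two idempotents are $\D$-related in $\ig{\cE}$ if and only if they are in $T$. For $e\in E$ and a word $w$, the relation $ew\R e$ holds in $\ig{\cE}$ if and only if it holds in $T$, and dually \cite[Lemmas 2.5, 2.8]{DGR}.
\item[(F3)] The \emph{Graham--Houghton graph} of a regular $\D$-class has its $\R$- and $\L$-classes as vertices and its idempotents as edges. The maximal subgroup of the class is the fundamental group of this graph modulo the \emph{singular squares}. These are the squares of idempotents of which one side is carried onto the opposite side by an idempotent that fixes the whole square when it acts from the other direction \cite{BMM,GR}. In particular, the group is finitely presented if $\cE$ is finite.
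\end{itemize}

Call $\cE$ \emph{stable} if no two distinct $\D$-related idempotents are comparable in the natural order, that is, if $\ig{\cE}$ has no bicyclic subsemigroup. Finite biordered sets are stable, and so are those of periodic semigroups and of matrix monoids over fields. For stable $\cE$, a principal factor of $\ig{\cE}$ containing a non-zero idempotent is completely ($0$-)simple \cite[Theorem 2.54]{CP}. Hence regular $\D$-classes are $\J$-classes, and for regular $r$ and any $s$,
\begin{equation}\label{eq:stab}
rs\J r\ \Rightarrow\ rs\R r,\qquad sr\J r\ \Rightarrow\ sr\L r .
\end{equation}
For finite $\cE$, a regular $\D$-class is \emph{maximal} if no idempotent lies strictly $\J$-above it, except possibly an identity element. Such a class has only degenerate singular squares, so its maximal subgroups are free (cf.\ \cite[Section 6]{YDG}).

\subsection{$\ig{\cE}$: reduced sequences}

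A sequence $(r_1,\dots,r_m)$ of regular elements is \emph{reduced} if none of the products $r_kr_{k+1}$ is regular. Suppose $r,s$ are regular and $e\in E$ satisfies $re\R r$ and $es\L s$. Replacing consecutive terms $re,s$ by $r,es$, or conversely, will be called a \emph{slide}. For finite $\cE$ the next theorem is essentially in \cite[Section 3]{YDG}. We need it in general, and prove it by a shortened form of the argument given there.

\begin{thm}\label{thm:nf}
Let $\cE$ be any biordered set. Every element of $\ig{\cE}$ is the product of a reduced sequence. Slides preserve reducedness, and two reduced sequences have the same product if and only if they are connected by slides.
\end{thm}

\begin{proof}
Starting from the letters and merging neighbours, we can factorise any word so that the factors form a reduced sequence. A slide preserves the product of the two terms involved, the $\R$-class of the first and the $\L$-class of the second. Since $\R$ is a left and $\L$ a right congruence, it preserves reducedness.

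A seed of a word is a seed of every subword containing it. By (F1), therefore, no product of two or more consecutive terms of a reduced sequence is regular.

We show by induction on length that two reduced factorisations $p_1\cdots p_m=q_1\cdots q_n$ of the same word are connected by slides. If the word is regular then $m=n=1$, and if $p_1,q_1$ are the same word we delete it and use induction. So assume that $q_1$ is longer than $p_1$, and let $e$ be the first letter of $p_2=ep$. Suppose a seed $g$ of $q_1$ lies in $p_j=p'gp''$ with $j\geq2$. Then $p_1\cdots p_{j-1}p'g\L g\L p'g$, so $p_1\cdots p_j\L p_j$ is regular, which is impossible. Thus $q_1$ has a seed in $p_1$, and this gives $p_1e\R p_1$. The initial letter of $p_2$ is not a seed of $p_2$, since otherwise $p_1p_2\R p_1e\R p_1$ would be regular. So $p_2$ has a seed in $p$, whence $p$ is regular and $ep\L p$. Moving $e$ into the first factor is therefore a slide, and after repeating this we reach $p_1=q_1$.

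Finally, let $w'$ arise from $w$ by replacing a letter with the other side of a defining relation. A reduced factorisation of $w$ then induces one of $w'$ with the same sequence of elements. Together with the previous paragraph, this proves the theorem.
\end{proof}

It follows that $m$, the $\R$-class of $r_1$, the $\L$-class of $r_m$ and the sequence $(D_{r_1},\dots,D_{r_m})$ depend only on $r_1\cdots r_m$. The last of these is its \emph{$\D$-fingerprint}.

\subsection{Vertex groups and chain problems}

A \emph{system} is a finite directed graph with a finitely generated group $G_s$ at each vertex $s$ and a finitely generated subgroup $W_\alpha\leq G_s\times G_t$ on each edge $\alpha\colon s\to t$. Consider a directed path, with repetitions allowed, whose vertices carry $G_1,\dots,G_m$ ($m\geq 1$) and whose edges carry $W_1,\dots,W_{m-1}$. The group $W_1\times\dots\times W_{m-1}$ acts on the set $G_1\times\dots\times G_m$: the element with components $(y_k,z_{k+1})\in W_k$ acts by
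\begin{equation}\label{eq:action}
(a_k)_{k}\ \mapsto\ (z_ka_ky_k^{-1})_{k},\qquad\text{where } z_1=1,\ y_m=1 .
\end{equation}
We write $(a_k)\sim(b_k)$ for tuples in the same orbit. The \emph{chain problem} of the system is to decide, given a path and two tuples, whether $(a_k)\sim(b_k)$.

Let $\cE$ be finite, and write the elements of each regular $\D$-class in Rees coordinates $(i,g,\lambda)$. The \emph{contact graph} of two such classes $D,D'$, with groups $G,G'$, has as vertices the pairs $(\lambda,j)$ consisting of a column of $D$ and a row of $D'$. Consecutive terms $(i,g,\lambda)\in D$, $(j,h,\mu)\in D'$ \emph{meet} at $(\lambda,j)$, and the edges record how slides move this vertex. Sliding along a walk replaces $(g,h)$ by $(gy^{-1},zh)$, where the \emph{gain} $(y,z)\in G\times G'$ depends only on the walk. The gains of the closed walks at a vertex form its \emph{vertex group}, which is finitely generated as the graph is finite. Up to inverting a coordinate, these are the notions of \cite[Section 3]{Do1}.

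Slides at different places in a sequence are independent of each other. So Theorem \ref{thm:nf} shows that for two reduced sequences with the same classes and indices,
\begin{equation}\label{eq:equal}
\prod_{k=1}^m(i_k,a_k,\lambda_k)=\prod_{k=1}^m(i_k,b_k,\lambda_k)\iff (a_k)\sim(b_k),
\end{equation}
where $W_k$ is the vertex group at $(\lambda_k,i_{k+1})$.

Let $\fS(\cE)$ be the following system. Its vertices are the non-maximal regular $\D$-classes, with their groups. It has an edge $D\to D'$ for each component of the contact graph of $D,D'$ in which the products are non-regular, and this edge carries the vertex group at a chosen base vertex. The following restates results of \cite{YDG,Do1}.

\begin{pro}\label{pro:reduce}
For finite $\cE$, the word problem of $\ig{\cE}$ is decidable if and only if the chain problem of $\fS(\cE)$ is decidable.
\end{pro}

\begin{proof}
By \eqref{eq:equal}, each instance of the chain problem is an instance of the word problem. Conversely, given two words, we compute reduced factorisations by (F1), find the coordinates of the factors by enumerating consequences of the defining relations, and slide all meeting points to base vertices. If the words are equal, the classes and indices must now agree, and if they do agree we apply \eqref{eq:equal}.

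It remains to remove the maximal classes. Suppose $e$ slides between $r$ and $s$, where $D_r$ is maximal. If $e\in D_r$ then $re\L e$ by \eqref{eq:stab}, so $res\L es\L s$ would be regular. Hence $e$ is an identity element, and the same holds if $D_s$ is maximal. Thus the vertex groups next to a maximal class are trivial, and \eqref{eq:equal} splits into equalities in free groups and instances of the chain problem of $\fS(\cE)$.
\end{proof}

We shall also use Mihailova's fibre products \cite{Mi}. If $\widetilde G$ is finitely generated and $G=\widetilde G/N$ is finitely presented, then $N$ is the normal closure of a finite set, so $\Delta=\{(y,z)\in\widetilde G\times\widetilde G: yN=zN\}$ is finitely generated.

\begin{lem}\label{lem:cover}
In a system, replace a vertex carrying $G=\widetilde G/N$ as above by two vertices carrying $\widetilde G$, joined by an edge carrying $\Delta$. Attach the incoming edges to the first and the outgoing edges to the second, and replace their groups by finitely generated subgroups mapping onto them. Then two tuples are in the same orbit if and only if they are so after each entry $a$ at that vertex is replaced by two entries $\tilde a,1$, where $\tilde a$ is a preimage of $a$.
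\end{lem}

\begin{proof}
The orbits of $\Delta$ on pairs $(c,c')$ are the fibres of the map $(c,c')\mapsto cc'N$. This map is equivariant for the remaining edge groups.
\end{proof}

\section{Bands with prescribed vertex groups}\label{sec:bands}

Our building block is the band of Dolinka and Ru\v skuc \cite[Sections 3, 4 and Remark 1]{DR}. For a finitely presented group $G$, this is a finite band $U\cup D$ in which $U$ is a left zero band with more than one element and the ideal $D=\{e_{i\lambda}\}$ is a rectangular band. It has rows $0,0'$ and a column $0$. In the free idempotent generated semigroup, the class of $D$ is a Rees matrix semigroup over $G$, with $e_{i\lambda}=(i,p_{\lambda i}^{-1},\lambda)$ and $p_{\lambda0}=p_{0i}=1$. Each generator $a$ of the presentation used labels its own column, and $p_{a0'}=a^{-1}$. Since we may add generators, we can make any finite list of elements of $G$ appear as entries $p_{\lambda0'}$ in distinct non-zero columns.

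The idea of placing one rectangular band above two of these blocks comes from \cite{DGR}. We let it act on the two blocks independently.

\begin{thm}\label{thm:real}
Let $\fS$ be a system of finitely presented groups whose underlying undirected graph is simple. There is a finite band $B$ such that $\ig{\cE_B}$ has the following properties.
\begin{itemize}
\item[(1)] Its non-maximal regular $\D$-classes are a zero and one class for each vertex $s$, the latter containing $G_s$ as a maximal subgroup.
\item[(2)] Along any directed path of $\fS$, all tuples $(a_k)$ are reduced sequences, and $a_1\cdots a_m=b_1\cdots b_m$ if and only if $(a_k)\sim(b_k)$.
\end{itemize}
There is also a finite biordered set with properties \textup{(1)} and \textup{(2)} whose maximal $\D$-classes have trivial subgroups.
\end{thm}

\begin{proof}
Let $B_s=U_s\cup D_s$ be the band above for $G_s$. Consider an edge $\alpha\colon s\to t$, and let $(y_k,z_k)$, $0\leq k\leq n$, generate $W_\alpha$, with $(y_0,z_0)=(1,1)$. Write $p$ and $q$ for the sandwich matrices belonging to $s$ and $t$. We may assume that $D_s$ has distinct columns $\lambda_0=0,\lambda_1,\dots,\lambda_n$ and $D_t$ has distinct columns $\mu_0=0,\mu_1,\dots,\mu_n$ with $p_{\lambda_k0'}=y_k$ and $q_{\mu_k0'}=z_k$. Then
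\begin{equation}\label{eq:inW}
(p_{\lambda_ki},\,q_{\mu_ki})\in W_\alpha\qquad(i\in\{0,0'\},\ 0\leq k\leq n).
\end{equation}

We work in the direct product of the bands $B_s^0$ obtained by adjoining zeros, and identify $B_s$ with the elements supported at $s$. For $i\in\{0,0'\}$ let $v_{ik}$ have the coordinate $e_{i\lambda_k}$ at $s$, the coordinate $e_{i\mu_k}$ at $t$, and zeros elsewhere. These elements form a rectangular band $V_\alpha$. Distinct edges share at most one vertex, so
$$
B=\{0\}\cup\bigcup_sB_s\cup\bigcup_\alpha V_\alpha
$$
is a band. Its maximal classes are the $U_s$ and the $V_\alpha$. The elements of $V_\alpha$ act on the rows and columns of $D_s$ by constant maps, so they create only degenerate singular squares. By (F3), the class of $D_s$ in $\ig{\cE_B}$ is the same Rees matrix semigroup as before. Identifying $g\in G_s$ with $(0,g,0)$, we obtain (1).

Fix $\alpha\colon s\to t$, and take $r=(\cdot,g,\lambda)$ in the class of $D_s$ and $r'=(j,h,\cdot)$ in the class of $D_t$. By (F1), if $rr'$ were regular it would be $\R$-related to $r$ or $\L$-related to $r'$. This is not so, because $rr'$ maps to $0\in B$. Hence the tuples in (2) are reduced, and by \eqref{eq:equal} it suffices to show that the vertex group at $(0,0)$ is $W_\alpha$.

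An idempotent that slides between the two classes has non-zero coordinates at $s$ and $t$, so it is some $v_{ik}$. We have $r=re_{i\lambda}$, and $\{e_{i\lambda},v_{ik}\}$ is a basic pair with $e_{i\lambda}v_{ik}=e_{i\lambda_k}$. This and the dual observation give
\begin{equation}\label{eq:vact}
rv_{ik}=(\cdot,\ gp_{\lambda i}p_{\lambda_ki}^{-1},\ \lambda_k),\qquad
v_{ik}r'=(i,\ q_{\mu_ki}^{-1}q_{\mu_kj}h,\ \cdot).
\end{equation}
In particular $(0,g,0)v_{0k}v_{0'0}=(0,gy_k,0)$ and $v_{0k}v_{0'0}(0,h,0)=(0,z_kh,0)$. So two slides produce a closed walk with gain $(y_k,z_k)$, and the vertex group contains $W_\alpha$.

For the converse, let $[g,h]$ denote the orbit $\{(gy^{-1},zh):(y,z)\in W_\alpha\}$, and define
$$
\nu(r,r')=\begin{cases}[\,gp_{\lambda j},\ h\,]&\text{if } j\in\{0,0'\},\\ [\,g,\ q_{\mu_kj}h\,]&\text{if }\lambda=\lambda_k.\end{cases}
$$
By \eqref{eq:inW} the two clauses agree when both apply. For arbitrary $r,r'$, equations \eqref{eq:vact} and \eqref{eq:inW} yield
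$$
\nu(rv_{ik},r')=[\,gp_{\lambda i}p_{\lambda_ki}^{-1},\ q_{\mu_kj}h\,]=[\,gp_{\lambda i},\ q_{\mu_ki}^{-1}q_{\mu_kj}h\,]=\nu(r,v_{ik}r').
$$
Thus slides preserve $\nu$. At the vertex $(0,0)$ its value is $[g,h]$, so the vertex group lies in $W_\alpha$. This proves (2).

For the last assertion let $M_\alpha=\langle V_\alpha\mid v^2=v\ (v\in V_\alpha)\rangle$. The only idempotents of this semigroup are its generators. Embed the set $B$ in $B\times\prod_\alpha M_\alpha^0$ by giving $v\in V_\alpha$ the coordinate $v$ in $M_\alpha$ and making all other new coordinates zero. The subsemigroup so generated has no further idempotents. Its biordered set is $\cE_B$ with the basic pairs of distinct elements of each $V_\alpha$ deleted, and we did not use those pairs above. The Graham--Houghton graph of each maximal class is now a tree, so its group is trivial.
\end{proof}

\section{The word problem for $\ig{\cE}$}\label{sec:wp}

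\subsection{The criterion and the dichotomy}

\begin{thm}\label{thm:crit}
For a class $\cC$ of finitely presented groups containing the trivial group, the following are equivalent.
\begin{itemize}
\item[(a)] $\ig{\cE}$ has decidable word problem for every finite $\cE$ such that the maximal subgroups in non-maximal $\D$-classes lie in $\cC$.
\item[(b)] Statement \textup{(a)} holds for biordered sets of finite bands.
\item[(c)] $\ig{\cE}$ has decidable word problem for every finite $\cE$ such that all maximal subgroups lie in $\cC$.
\item[(d)] Every system of groups from $\cC$ has decidable chain problem.
\end{itemize}
\end{thm}

\begin{proof}
Proposition \ref{pro:reduce} shows that (d) implies (a), and (a) implies (b) and (c). Given a system, replace each edge $s\to t$ by a path of three edges through new copies of $G_s$ and $G_t$, carrying in turn the diagonal of $G_s\times G_s$, the original edge group, and the diagonal of $G_t\times G_t$. The new graph is simple, and inserting entries $1$ at the new vertices reduces the old chain problem to the new one. By Theorem \ref{thm:real}, each of (b) and (c) implies (d).
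\end{proof}

A group has \emph{finite rank} if there is a bound on the number of generators needed by its finitely generated subgroups. For finitely generated virtually soluble groups this is equivalent to being minimax \cite{LR}. A \emph{lamplighter group} is a wreath product $C_p\wr\Z$ with $p$ prime. We can now state our main result on the word problem.

\begin{thm}\label{thm:main}
\begin{itemize}
\item[(1)] Let $\cE$ be a finite biordered set. If the maximal subgroups in the non-maximal $\D$-classes of $\ig{\cE}$ are virtually soluble of finite rank, then $\ig{\cE}$ has decidable word problem.
\item[(2)] Let $G$ be a finitely presented group with a lamplighter divisor. There are $k\geq1$ and a finite band $B$ such that $\ig{\cE_B}$ has undecidable word problem and the maximal subgroups in its non-maximal $\D$-classes are trivial or isomorphic to $G^k$. If $G$ has a non-abelian free subgroup, one can take $k=1$.
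\end{itemize}
\end{thm}

The two parts are proved in the next two subsections. By Kropholler's theorem \cite{Kr}, a finitely generated virtually soluble group is minimax or has a lamplighter divisor. So Theorem \ref{thm:main} has the following consequence.

\begin{cor}\label{cor:dich}
Let $\cC$ be a class of finitely presented groups that contains the trivial group and is closed under finite direct products. Assume that each member is virtually soluble or has a lamplighter divisor (for instance, has a non-abelian free subgroup). Then conditions \textup{(a)--(d)} of Theorem \ref{thm:crit} hold if and only if every member of $\cC$ is virtually soluble of finite rank. \qed
\end{cor}

\subsection{Decidability: orbits of soluble matrix groups}

Throughout this subsection, $H=\langle h_1,\dots,h_r\rangle\leq\GL_n(\Q)$ is a group whose derived subgroup $N$ is unipotent. Our algorithms are uniform in $n$ and the $h_i$. Let $\fu$ be the $\Q$-span of $\log N$. It is a Lie algebra, and $U=\exp\fu$ is the Mal'cev completion of $N$, so every element of $U$ has a positive power in $N$. We can compute $\fu$, since it is the least Lie algebra that contains all $\log[h_i,h_j]$ and is normalised by the $h_i$.

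We shall descend along a flag of subspaces, as is standard for polycyclic matrix groups \cite{EO}. The difficulty here is that $N$ and the stabilisers need not be finitely generated, and the next lemma deals with this. For other decision problems in soluble groups of finite rank see \cite{Ro}.

\begin{lem}\label{lem:unip}
Given $h_1,\dots,h_r$ and vectors $v\in\Q^n$, $w\in Uv$, one can decide whether $w\in Nv$.
\end{lem}

\begin{proof}
For a prime $p$ put $\fu_p=\fu\otimes\Q_p$, and let $N_p$ be the closure of $N$ in $\exp\fu_p$.

\emph{Claim 1: if $w\in N_pv$ for all $p$, then $w\in Nv$.} Write $N$ as the union of finitely generated subgroups $\Lambda_1\leq\Lambda_2\leq\cdots$, where $\log\Lambda_1$ contains a basis $X_1,\dots,X_d$ of $\fu$. The closure $\Lambda_{j,p}$ of $\Lambda_j$ contains $\exp(\Z_pX_1)\cdots\exp(\Z_pX_d)$ and is therefore open in $\exp\fu_p$. Hence $N_p$ is open and equals $\bigcup_j\Lambda_{j,p}$. Write $w=uv$ with $u\in U$, and choose $k\geq 1$ with $u^k\in\Lambda_1$. Then $u\in\Lambda_{1,p}$ for all $p\nmid k$. Only finitely many primes remain, so there is a single $j$ with $w\in\Lambda_{j,p}v$ for all $p$.

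The $\Z\Lambda_j$-module $M$ generated by $v$ and $w$ is a finitely generated abelian group, and $M\rtimes\Lambda_j$ is finitely generated nilpotent. Suppose $w\notin\Lambda_jv$. Then $v,w$ are not conjugate in this group. Finitely generated nilpotent groups are conjugacy separable \cite{Bl}, so they remain non-conjugate in a finite quotient, and hence in a finite $p$-quotient for some $p$. Thus $w\notin\Lambda_jv+p^lM$ for some $l$, contradicting $w\in\Lambda_{j,p}v$.

\emph{Claim 2: $N_p$ is first-order definable, with parameters, in the field $\Q_p$.} Let $\fd=\{X\in\fu_p:\exp(\Q_pX)\subseteq N_p\}$. In a unipotent group in characteristic zero, a family of one-parameter subgroups generates the exponential of the Lie algebra generated by their directions. So $\fd$ is a subalgebra. It is normalised by $N$, and so it is an ideal of $\fu_p$. The closed subgroup $\ol N=N_p/\exp\fd$ of $\exp(\fu_p/\fd)$ contains no non-trivial one-parameter subgroup.

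Suppose $\ol N$ is not compact. Choose an unbounded sequence $Y_i\in\log\ol N$. After passing to a subsequence, there are integers $l_i\to\infty$ such that $p^{l_i}Y_i$ converges to some $Y\neq0$. For $t\in\Q_p$ we have $tp^{l_i}\in\Z_p$ for large $i$, and then $\exp(tp^{l_i}Y_i)\in\ol N$. So $\exp(\Q_pY)\subseteq\ol N$, a contradiction. Therefore $\ol N$ is compact, and $N_p=F\cdot\exp O\cdot\exp\fd$ for a finite set $F$ and a small ball $O\subseteq\fu_p$. As $\Z_p$ is definable and $\exp$ is polynomial on $\fu_p$, the claim follows.

The algorithm runs two searches in parallel. The first enumerates $Nv$ and looks for $w$. The second enumerates primes $p$ and formulas $\varphi(X,\bar c)$, and tests whether $\Q_p$ satisfies the following sentence: for some $\bar c$, the set $\Omega$ defined by $\varphi(X,\bar c)$ is a subgroup of $\GL_n$ that contains all $[h_i,h_j]$, is normalised by all $h_i$, and satisfies $w\notin\Omega v$. The test is effective, because the theory of $\Q_p$ is decidable uniformly in $p$ \cite{AK,Er}. Any such $\Omega$ contains $N$, so success proves $w\notin Nv$. Conversely, if $w\notin Nv$, the two claims show that some $\Omega=N_p$ succeeds.
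\end{proof}

\begin{pro}\label{pro:orbit}
Given $h_1,\dots,h_r$ and $v,w\in\Q^n$, one can decide whether $w\in Hv$.
\end{pro}

\begin{proof}
We first recall the abelian case. For finitely many commuting invertible rational matrices, one can compute the lattice of their multiplicative relations and decide membership in the group $A$ they generate \cite{BBCIL}. An element of the algebra $\Q[A]$ is determined on $\Q[A]v$ by its value at $v$. So by solving $w=bv$ for $b\in\Q[A]$ and restricting to $\Q[A]v$, we can decide whether $w\in Av$, and we can compute generators of the stabiliser of $v$. The same holds for affine actions, which are linear in one more dimension.

In general, put $V_0=\Q^n$ and let $V_{i+1}$ be the span of $\fu V_i$. These subspaces are $H$-invariant and $V_n=0$. Let $H_i$ be the stabiliser of $v+V_i$ in $H$, and let $N_i=N\cap H_i$. Then $H_i/N_i$ is abelian. Suppose that, after moving $w$ within its orbit, we have $w\in v+V_i$, and that we know a finite set $Z_i$ with $H_i=\langle Z_i\rangle N_i$. For $i=0$ this is trivial. We show how either to reach the same situation for $i+1$ or to find that $w\notin Hv$. Any element of $H$ moving $w$ into $v+V_{i+1}$ lies in $H_i$, so we only need the action of $H_i$ on the affine space $\mathbb{A}=(v+V_i)/V_{i+1}$.

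The stabiliser of $v+V_i$ in $U$ is $\exp\fu_i$, where $\fu_i=\{X\in\fu:Xv\in V_i\}$, and $\exp X$ acts on $\mathbb{A}$ as translation by $Xv$. These translations form a computable subspace $\Theta\leq V_i/V_{i+1}$. Those coming from $N_i$ form a subgroup $\Theta'$ with $\Theta/\Theta'$ a torsion group. Both are $H_i$-invariant.

The group $H_i$ acts on $\mathbb{A}/\Theta$ through an abelian group generated by $Z_i$. By the abelian case, we either find that $w\notin Hv$, or move $w$ into $v+\Theta$ and compute generators, modulo $N_i$, of the stabiliser $H'$ of $v+\Theta$ in $H_i$.

Now $H'$ acts on $(v+\Theta)/\Theta'$, which we identify with $\Theta/\Theta'$, by affine maps $\xi\mapsto\alpha\xi+\beta$, and $N_i$ acts trivially. Some integer $k\geq 1$ annihilates the translation parts $\beta$ of the finitely many generators. The orbit of $v$ then lies in the subgroup of $\Theta/\Theta'$ annihilated by $k$, which is finite because $\Theta$ is finite-dimensional. Moreover, equality in $(v+\Theta)/\Theta'$ is decidable. Indeed, two points of $v+\Theta$ lie in one $U$-orbit of $V_0/V_{i+1}$, and they agree modulo $\Theta'$ exactly when they lie in one $N$-orbit; so Lemma \ref{lem:unip} applies to the action on $V_0/V_{i+1}$.

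We can therefore list the finite orbit of $v$. If it does not contain the class of $w$, then $w\notin Hv$. Otherwise we move $w$ into $v+\Theta'$, and then into $v+V_{i+1}$ by searching through $N$. We also compute Schreier generators, modulo $N_i$, of the stabiliser of $v+\Theta'$. By a further search we multiply each of them by an element of $N_i$ so that it lies in $H_{i+1}$. The resulting set $Z_{i+1}$ satisfies $H_{i+1}\leq\langle Z_{i+1}\rangle N_i$, and hence $H_{i+1}=\langle Z_{i+1}\rangle N_{i+1}$. If we reach $i=n$, then $w\in Hv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(1)}]
By Proposition \ref{pro:reduce} we must solve the chain problem of a system of finitely presented virtually soluble minimax groups. Kropholler and Lorensen \cite[Theorem 1.5]{KL} proved that each finitely generated virtually soluble minimax group is a quotient of one that is, in addition, virtually torsion-free. Groups of the latter kind are linear over $\Q$ (see \cite{LR} or \cite[Section 1]{KL}). By Lemma \ref{lem:cover} we may therefore assume that every $G_s$ is a finitely generated virtually soluble subgroup of $\GL_n(\Q)$.

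By the Lie--Kolchin theorem, $G_s$ has a subgroup $G_s^\circ$ of finite index with unipotent derived subgroup. For each edge $\alpha\colon s\to t$, fix generators and a finite transversal for $W_\alpha^\circ=W_\alpha\cap(G_s^\circ\times G_t^\circ)$ in $W_\alpha$. For any path, \eqref{eq:action} extends to a linear action on $M_n(\Q)^m$, in which the derived subgroup of $\prod_kW_k^\circ$ acts unipotently. An orbit of $\prod_kW_k$ is the union of finitely many orbits of $\prod_kW_k^\circ$, with known representatives. Proposition \ref{pro:orbit} now decides the chain problem.
\end{proof}

\subsection{Undecidability: lamplighter divisors}

The next proof combines Minsky's arithmetic coding of counter machines \cite{Min} with a commutator argument familiar from subdirect products \cite{BHMS}. Lohrey and Steinberg \cite{LS} used a different encoding of computations in modules to treat rational subsets of $C_p\wr\Z^2$. By contrast, double coset membership is decidable in abelian-by-cyclic groups, such as a single lamplighter group \cite{Dong}.

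\begin{pro}\label{pro:lamp}
If a group $G$ has a lamplighter divisor, then for some $k$ there are finitely generated subgroups $A,B\leq G^k$ such that membership in $AB$ is undecidable for elements of a finitely generated subgroup containing $A$ and $B$.
\end{pro}

\begin{proof}
Take a deterministic two-counter machine, with state set $S$, which halts only in a state $s_1$ with both counters empty, and for which halting from the state $s_0$ with counters $(l,0)$ is undecidable \cite{Min}. Encode the counters $(l,l')$ by $2^l3^{l'}$, and define a directed graph on $S\times\Z$ as follows. Let $c\in\{2,3\}$ be the prime of the counter concerned. An increment instruction gives the edges $(s,n)\to(s',cn)$, $n\in\Z$. A test-and-decrement instruction gives the edges $(s,cn)\to(s',n)$ and $(s,cn+b)\to(s'',cn+b)$, for $0<b<c$ and $n\in\Z$. Thus there are finitely many families of edges
$$
(\sigma_j,\,a_jn+b_j)\to(\sigma_j',\,c_jn+d_j)\qquad(n\in\Z).
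$$
Each vertex has at most one outgoing edge and $(s_1,1)$ has none. So $(s_0,2^l)$ and $(s_1,1)$ are connected in the underlying undirected graph if and only if the machine halts from $(l,0)$. Let $M\leq\mathbb{F}_p[S\times\Z]$ be spanned by the differences of the two ends of each edge. Two vertices are connected exactly when their difference lies in $M$.

Choose $H=\langle u,t\rangle\leq G$ mapping onto $C_p\wr\Z$, with $u,t$ mapping to the standard generators. Put $u_n=t^{-n}ut^n$. The kernel $N$ of this map is the normal closure in $H$ of $u^p$ and the commutators $[u_n,u_{n'}]$. Let $\Omega$ be a finite set of coordinates, each with a \emph{type} in $S$. It consists of coordinates $j^-,j^+$ of types $\sigma_j,\sigma_j'$ for each family $j$, and three more coordinates of each type. For $h\in H$, let $h^{(\omega)}\in H^\Omega$ have entry $h$ at $\omega$ and $1$ elsewhere. Define:
\begin{itemize}
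\item $A$ to be generated by $(t^{a_j})^{(j^-)}(t^{c_j})^{(j^+)}$ and $u_{b_j}^{(j^-)}(u_{d_j}^{-1})^{(j^+)}$, for all $j$;
\item $B$ to be generated by $(t,\dots,t)$, all $(u^p)^{(\omega)}$, and all $u^{(\omega)}(u^{-1})^{(\omega')}$ with $\omega\neq\omega'$ of the same type.
\end{itemize}
If $\omega,\omega',\omega''$ are distinct and of the same type, then $B$ contains
$$
\bigl[u_n^{(\omega)}(u_n^{-1})^{(\omega')},\ u_{n'}^{(\omega)}(u_{n'}^{-1})^{(\omega'')}\bigr]=[u_n,u_{n'}]^{(\omega)}.
$$
Since $B$ projects onto $H$ in each coordinate, it follows that $N^\Omega\leq B$. So $AB$ is the full preimage of its image in $(C_p\wr\Z)^\Omega=\mathbb{F}_p[\Omega\times\Z]\rtimes\Z^\Omega$.

Let $\pi\colon\mathbb{F}_p[\Omega\times\Z]\to\mathbb{F}_p[S\times\Z]$ be induced by the type map. The images of $A$ and $B$ are $M_A\rtimes Z_A$ and $\ker\pi\rtimes Z_B$, where $Z_A,Z_B\leq\Z^\Omega$ and $\pi(M_A)=M$. Their product therefore meets the base group in $M_A+\ker\pi=\pi^{-1}(M)$. Take $\omega_0,\omega_1$ of types $s_0,s_1$. Then $u_{2^l}^{(\omega_0)}(u_1^{-1})^{(\omega_1)}$ lies in $AB$ if and only if the machine halts from $(l,0)$.
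\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(2)}]
With $A,B$ as in Proposition \ref{pro:lamp}, consider the path $1\to G^k\to1$ with edge groups $1\times A$ and $B\times1$. Here $(1,1,1)\sim(1,g,1)$ if and only if $g\in AB$, so Theorem \ref{thm:real} supplies the band.

If $G$ has a non-abelian free subgroup, then it contains a free group $F$ of finite rank with a finitely presented quotient $F/N$ whose word problem is undecidable. As in \cite{DGR}, we use the fibre product $\Delta\leq F\times F$. Place it on a single edge $G\to G$ between two distinct vertices. For $g\in F$ we have $(g,1)\sim(1,1)$ if and only if $g\in N$, and Theorem \ref{thm:real} applies again.
\end{proof}

\begin{rmk}\label{rmk:howson}
The Howson hypothesis of \cite[Theorem 3.10]{Do1} requires in particular that $W\cap(1\times G')$ be finitely generated for each relevant vertex group $W\leq G\times G'$. Take $G=G'=BS(1,2)=\Z[1/2]\rtimes\Z$, and let $W$ be the fibre product over $\Z$. Theorem \ref{thm:real} realises $W$ as such a vertex group, and $W\cap(1\times G')\cong\Z[1/2]$. So the hypothesis fails, while Theorem \ref{thm:main}(1) gives decidability.

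On the other hand, the hypothesis cannot simply be deleted. The other two assumptions of that theorem hold whenever all maximal subgroups are free, since they then reduce to membership and coset intersection for finitely generated subgroups of one free group. Yet Theorem \ref{thm:main}(2) with $G$ free of rank two gives an undecidable example of this kind.
\end{rmk}

\section{The structure of $\ig{\cE}$: \Sch groups}\label{sec:sch}

The \Sch group $\Gamma(\x)$ of an element $\x$ consists of the permutations of $H_\x$ induced by right multiplications, and it acts regularly on $H_\x$. Let $(r_1,\dots,r_m)$ be a reduced sequence with product $\x$, and choose idempotents $f\R r_1$ and $e\L r_m$. Then
$$
\Sigma(\x)=\{(h,g)\in H_f\times H_e:\ h\x=\x g\}
$$
is a subgroup of $H_f\times H_e$. Let $K(\x)$ be its projection to $H_e$, and let $L(\x)=\{g:(f,g)\in\Sigma(\x)\}\trianglelefteq K(\x)$. For finite $\cE$, it follows from \cite[Theorem 3.9]{Do1} that these are the two subgroups in \cite[Theorem 4.7]{Do1}, up to an identification of $H_e$ with the group of $D_{r_m}$. We first extend that theorem.

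\begin{thm}\label{thm:stable}
Let $\cE$ be a stable biordered set of any cardinality. Then $\Gamma(\x)\cong K(\x)/L(\x)$ for all $\x\in\ig{\cE}$. In particular, every \Sch group of $\ig{\cE}$ divides a maximal subgroup.
\end{thm}

\begin{proof}
For $\D$-fingerprints, write $\phi'\prec\phi$ if $\phi'$ properly extends $\phi$, or if $\phi'$ has the strictly $\J$-smaller class at the first place where they differ. This is a strict partial order. We claim that for $c\in E$, either $r_mc\R r_m$, in which case $(r_1,\dots,r_{m-1},r_mc)$ is reduced, or the fingerprint of $\x c$ is $\prec$-smaller than that of $\x$.

If $r_mc$ is not regular, the fingerprint is extended by $D_c$. Otherwise, take the least $k$ such that $r=r_k\cdots r_mc$ is regular. Then $(r_1,\dots,r_{k-1},r)$ is reduced. If $k<m$, the relation $r\R r_k$ is impossible, as it would make $r_kr_{k+1}$ regular. So unless $k=m$ and $r\R r_m$, the element $r$ is strictly $\J$-below $r_k$ by \eqref{eq:stab}. This proves the claim.

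Let $\y\R\x$, say $\y=\x t$ and $\x=\y t'$ for words $t,t'$. As we multiply $\x$ by the letters of $tt'$, the fingerprint can never decrease, since it returns to its initial value. So $r_mt\R r_m$, and $(r_1,\dots,r_{m-1},r_mt)$ is a reduced sequence for $\y$. Dually, if $\y\L\x$, then $\y$ has a reduced sequence $(sr_1,r_2,\dots,r_m)$ with $sr_1\L r_1$. If $\y\H\x$ we have both sequences, and Theorem \ref{thm:nf} gives $r_mt\H r_m$ and $sr_1\H r_1$. By Green's Lemma, $r_mt\in r_mH_e$ and $sr_1\in H_fr_1$. Hence $H_\x\subseteq\x H_e\cap H_f\x=\x K(\x)$, and the reverse inclusion is clear.

Thus $K(\x)$ acts transitively on $H_\x$ by right multiplication. As $\Gamma(\x)$ acts regularly, the map $K(\x)\to\Gamma(\x)$ is onto and its kernel is the stabiliser $L(\x)$ of $\x$.
\end{proof}

A subgroup of a finitely generated group is \emph{recursively enumerable} (r.e.) if the set of words representing its elements is. A \emph{recursively presented} group has a countable set of generators and an r.e.\ set of relators. We use Higman's embedding theorem \cite{Hi} in the following form: if $R$ is an r.e.\ subgroup of a finitely presented group $G_0$, then there are a finitely presented $Q\geq G_0$ and a finitely generated $P\leq Q$ with $P\cap G_0=R$. To see this, embed $\langle G_0,t\mid [t,R]=1\rangle$ in $Q$ and take $P=t^{-1}G_0t$.

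\begin{thm}\label{thm:pairs}
Let $G$ be finitely presented and let $L\trianglelefteq K\leq G$. The following are equivalent.
\begin{itemize}
\item[(a)] For some finite $\cE$ and some $\x\in\ig{\cE}$, an isomorphism $H_e\to G$ carries $K(\x)$ to $K$ and $L(\x)$ to $L$.
\item[(b)] $K$ and $L$ are recursively enumerable.
\end{itemize}
In that case $\cE$ can be taken from a finite band, and $\x$ can be taken with a $\D$-fingerprint of length three whose first and last classes have maximal subgroup $G$.
\end{thm}

\begin{proof}
Assume (a). Equality of words in a finitely presented semigroup is r.e., and $H_f,H_e$ are finitely generated. So $\Sigma(\x)$ is r.e., and (b) follows.

For the converse, let $Q\geq G\times G$ be finitely presented and let $P\leq Q$ be finitely generated. Consider the path $G\to Q\times G\to G$ with the finitely generated edge groups
$$
W_1=\{(h,((h,g),g)):h,g\in G\},\qquad W_2=\{((p,g),g):p\in P,\ g\in G\}.
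$$
Apply Theorem \ref{thm:real}. For $q\in Q$ put $a=(q,1)$, and let $\x_q$ be the product of the tuple $(1,a,1)$. Then $h\x_q=\x_qg$ means $(h,a,1)\sim(1,a,g)$. This says that $(h,z)\in W_1$ and $(a^{-1}za,g)\in W_2$ for some $z$. Therefore
\begin{equation}\label{eq:sigma}
\Sigma(\x_q)=(G\times G)\cap qPq^{-1}.
\end{equation}
If (b) holds, then $R=\{(h,g)\in K\times K:hL=gL\}$ is an r.e.\ subgroup of $G\times G$. Choose $Q,P$ with $P\cap(G\times G)=R$. Then $\Sigma(\x_1)=R$, so $K(\x_1)=K$ and $L(\x_1)=L$.
\end{proof}

\begin{thm}\label{thm:univ}
A group is a \Sch group of $\ig{\cE}$ for some finite $\cE$ if and only if it is recursively presented. Moreover, there is one finite band $B$ such that all maximal subgroups of $\ig{\cE_B}$ are free and every recursively presented group is the \Sch group of a non-regular element of $\ig{\cE_B}$.
\end{thm}

\begin{proof}
If $K$ and $L$ are r.e., an enumeration of $K$ is a generating set of $K/L$ whose relators are r.e. So necessity follows from Theorems \ref{thm:stable} and \ref{thm:pairs}.

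Let $F=\langle a,b\rangle$ be free of rank two, and let $R_0,R_1,\dots$ be a uniform enumeration of all r.e.\ subgroups of $F\times F$. In $G_0=(F\times F)*\langle s\rangle$, the subgroups $s^{-n}R_ns^n$ generate an r.e.\ subgroup $R$. The conjugates $s^{-n}(F\times F)s^n$ generate their free product, so $(F\times F)\cap s^nRs^{-n}=R_n$. Choose $Q\geq G_0$ and $P$ with $P\cap G_0=R$, and form the system of the preceding proof with $G=F$. By \eqref{eq:sigma}, $\Sigma(\x_{s^n})=R_n$ for every $n$.

Now use Lemma \ref{lem:cover} to replace the middle vertex by two vertices carrying a free group of finite rank. Theorem \ref{thm:real} gives a band $B$ with only free maximal subgroups in $\ig{\cE_B}$, and every $R_n$ still has the form $\Sigma(\x)$ for a non-regular $\x$. Finally, any recursively presented group is $K/L$, where $K\leq F$ is freely generated by the elements $b^{-i}ab^i$ and $L\trianglelefteq K$ is r.e. The group $\{(h,g)\in K\times K:hL=gL\}$ is some $R_n$, and Theorem \ref{thm:stable} completes the proof.
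\end{proof}

\begin{rmk}
Question 1 of \cite{Do1} asks whether a divisor $K/L$ of a finitely presented group $G$ is always the \Sch group of an element whose first or last class has group $G$: (1) in general, (2) for finitely generated $K$ and $L$, and (3) for finite $G$. Finitely generated subgroups are r.e., so (2) and (3) have positive answers. The answer to (1) is negative, since a free group of rank two has uncountably many non-isomorphic quotients and only countably many are recursively presented.
\end{rmk}

We finish by showing that stability cannot be omitted from Theorem \ref{thm:stable}.

\begin{thm}\label{thm:counter}
There is a countable biordered set $\cE$ such that all subgroups of $\ig{\cE}$ are trivial, but some \Sch group of $\ig{\cE}$ is infinite.
\end{thm}

\begin{proof}
Let $P$ be the polycyclic monoid with zero generated by $a^{\pm1},b^{\pm1}$ subject to $aa^{-1}=bb^{-1}=1$ and $ab^{-1}=ba^{-1}=0$. Its non-zero elements are uniquely of the form $v^{-1}w$ with $v,w\in\{a,b\}^*$, and $v$ and $w$ determine the $\R$- and $\L$-class respectively. Let $T$ be the Rees matrix semigroup with zero over $P$ with rows $0,1$, columns $0,1,2$, and sandwich entries
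$$
p_{\lambda0}=p_{0i}=1,\qquad p_{11}=a^{-1},\qquad p_{21}=b .
$$
The element $(i,v^{-1}w,\lambda)$ lies in an $\R$-class indexed by $(i,v)$ and an $\L$-class indexed by $(\lambda,w)$. It is idempotent if and only if $wp_{\lambda i}v^{-1}=1$. In the Graham--Houghton graph of $T\setminus\{0\}$, the five vertices labelled by a given word $v$ span a tree. The only other edges are one from this tree to the tree of $va$ and one to the tree of $vb$, for each $v$. So the whole graph is a tree.

Setting $\gamma(a)=-1$ and $\gamma(b)=1$, with the opposite values on inverses, gives a map $\gamma\colon P\setminus\{0\}\to\Z$ that is additive on non-zero products. Let $C$ be the Rees matrix semigroup over the additive group $\Z$ with rows and columns $0,1$ and sandwich entries $c_{\lambda i}=\lambda i$. Then $\psi(i,y,\lambda)=(i,\gamma(y),\min(\lambda,1))$ defines a map $T\setminus\{0\}\to C$ that preserves non-zero products.

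Let $V$ be the set of pairs $(d,d')$ of non-zero idempotents of $T$ with $\psi(d)=\psi(d')$. Let $M=\langle V\mid v^2=v\ (v\in V)\rangle$, with the two projections $\pi_1,\pi_2\colon M\to T$. Let $T^*\leq M^0\times T\times T$ consist of the elements $(w,\pi_1w,\pi_2w)$, $w\in M$, and the two copies $0\times T\times0$ and $0\times0\times T$ of $T$. Put $\cE=\cE_{T^*}$; its elements are those of $V$ and the idempotents of the two copies of $T$. All its Graham--Houghton graphs are trees, so all subgroups of $\ig{\cE}$ are trivial by (F3).

For $\lambda,\mu\in\{1,2\}$, the set $V$ contains
$$
((0,1,\lambda),(0,1,\mu)),\qquad ((1,p_{\lambda1}^{-1},\lambda),(1,p_{\mu1}^{-1},\mu)),\qquad ((i,1,0),(i,1,0))\quad(i=0,1).
$$
Say that $w\in M$ \emph{realises} $(y,z)$ if $\pi_1w=(0,y,0)$ and $\pi_2w=(0,z,0)$. Products of the displayed pairs realise every element of $\{a^{-1},b\}^2$ and of $\{a,b^{-1}\}^2$. In particular $T$ and $T^*$ are idempotent generated. Choose $w_1,w_2,w_3$ realising $(b,a^{-1})$, $(b^{-1},b^{-1})$ and $(a,a)$. Then $w_1w_2$ realises $(1,a^{-1}b^{-1})$ and $w_3w_1$ realises $(ab,1)$.

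Let $f$ and $e$ be the idempotent $(0,1,0)$ in the first and second copy of $T$. In $\ig{\cE}$ put $\x=fe$, $\y=fw_1$ and $\z=w_1e$. Since subgroups are trivial, regular elements of $\ig{\cE}$ are determined by their images in $T^*$. By (F2), a word beginning with $f$ is regular if its image is $\R$-related to $f$, and dually for words ending in $e$. Comparing images, we obtain
\begin{gather*}
\y f=\y,\qquad fw_1w_2=f,\qquad fw_3w_1=fw_3\y,\\
e\z=\z,\qquad w_3w_1e=e,\qquad w_1w_2e=\z w_2e .
\end{gather*}
It follows that
$$
\y\x=fw_1e=\x\z,\qquad \x=fw_1w_2e=\x\z\,w_2e,\qquad \x=fw_3w_1e=fw_3\,\y\x .
$$
Hence $\x\z\H\x$, and by Green's Lemma $\x\z^n\in H_\x$ for all $n\geq0$.

Finally, send each non-zero idempotent $d$ of either copy of $T$, and each $(d,d')\in V$, to $\psi(d)$, and send $0$ to $0$. A basic pair of non-zero idempotents has non-zero products, so this assignment respects the defining relations and extends to a homomorphism $\ig{\cE}\to C^0$. It maps $\x\z^n$ to $(0,n,0)$. So $H_\x$, and with it $\Gamma(\x)$, is infinite.
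\end{proof}

\section{Open problems}\label{sec:prob}

Theorem \ref{thm:crit} applies to every class of finitely presented groups, but Corollary \ref{cor:dich} does not cover groups that are neither virtually soluble nor have a lamplighter divisor. For these we have no description beyond condition (d).

\begin{que}
Let $G$ be finitely presented, and suppose that every system of direct powers of $G$ has decidable chain problem. Must $G$ be virtually soluble of finite rank?
\end{que}

Direct powers were used in Theorem \ref{thm:main}(2) only for groups without non-abelian free subgroups. We do not know whether they can be avoided there.

\begin{que}
Is there a finitely presented soluble group $G$ of infinite rank such that every system whose groups are all isomorphic to $G$ has decidable chain problem?
\end{que}

\end{document}
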